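\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\wto}{\rightharpoonup}

\title[Stability for the Lane-Emden inequality]{A short proof of stability\\ for the Lane-Emden inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carlen, Lewin, Lieb and Seiringer showed that the deficit in the Lane-Emden inequality dominates the squared distance to the set of optimizers. We give a short proof, for the same range of parameters, which uses neither the extension problem for the fractional Laplacian nor the uniqueness of optimizers.
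\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{Lane-Emden inequality}
Let $0<\lambda<d$ and $p_c:=2d/(2d-\lambda)<p<\infty$, and set
$$
D(f,g):=\iint_{\R^{2d}}\frac{f(x)g(y)}{|x-y|^\lambda}\,\rd x\,\rd y,\qquad D(f):=D(f,f),\qquad \gamma:=\frac{\lambda}{d(p-1)}.
$$
The condition $p>p_c$ is the same as $p\gamma<2$. Interpolating the $L^{p_c}$ norm in the Hardy-Littlewood-Sobolev (HLS) inequality~\cite{LL} gives the \emph{Lane-Emden inequality}
\begin{equation}\label{eq:LE}
\boxed{D(\rho)\leq a\left(\int_{\R^d}\rho\right)^{2-p\gamma}\left(\int_{\R^d}\rho^p\right)^{\gamma}}
\end{equation}
for $0\leq\rho\in(L^1\cap L^p)(\R^d)$. Here $a=a(\lambda,p,d)$ is the smallest admissible constant.

In general there is no formula for the optimizers. Their uniqueness modulo symmetries goes back to Lieb and Oxford~\cite{LO} in the Coulomb case; see~\cite{CGHMV,CCH} for other exponents. Stability in the sense of Bianchi and Egnell~\cite{BE} was established by Carlen, Lewin, Lieb and Seiringer~\cite{CLLS}. More recently, Deng~\cite{Deng} obtained estimates in the Wasserstein distance for a related free energy with $p\geq2$. The purpose of this note is to give a simpler proof of the main theorem of~\cite{CLLS}.

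\begin{theorem}[Stability]\label{thm:main}
Let $\lambda>0$, $d-2\leq\lambda<d$ and $p_c<p\leq2$. There is a $c=c(\lambda,p,d)>0$ such that every $0\leq\rho\in L^p(\R^d)$ of mass $\int\rho=1$ satisfies
\begin{equation}\label{eq:main}
\int_{\R^d}\rho^p\geq\big(a^{-1}D(\rho)\big)^{\frac{d(p-1)}{\lambda}}+c\,\inf_\ell\int_{\R^d}\big(\rho^{p/2}-\ell^{p/2}\big)^2,
\end{equation}
where $\ell$ runs over the optimizers of~\eqref{eq:LE} of mass one. This remains true if $\ell$ is also required to satisfy $\|\ell\|_p=\|\rho\|_p$.
\end{theorem}

The last assertion was left as a question in~\cite{CLLS}, and it is the version that our argument gives directly. As in~\cite{CLLS}, the constant $c$ comes from compactness and is not explicit.

\subsection{Method and relation to earlier work}
The central point is that the Hessian at an optimizer has no radial zero mode. We keep an idea of~\cite{CLLS}: the symmetries provide a zero-energy scattering solution, and such a solution cannot coexist with a decaying one. We use the following form of~\cite[Thm.~2]{CLLS}. Throughout, functions are real, and \emph{radial-decreasing} means non-negative, radial and non-increasing.

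\begin{theorem}[Radial solutions do not vanish at the origin]\label{thm:radial}
Let $\lambda>0$ and $d-2\leq\lambda<d$. Let $W$ be bounded, radial-decreasing and compactly supported. Suppose that a radial $f\in L^1(\R^d)$ and a number $\tau\in\R$ satisfy
\begin{equation}\label{eq:radial}
f=Wu,\qquad\text{where}\quad u:=|x|^{-\lambda}*f+\tau.
\end{equation}
Then $u$ is continuous, and $u(0)=0$ implies $f=0$ and $\tau=0$. In particular, the solutions $(f,\tau)$ form a vector space of dimension at most one.
\end{theorem}

The proof in~\cite{CLLS} follows Frank, Lenzmann and Silvestre~\cite{FLS}. It rests on a monotonicity formula of Cabr\'e-Sire type~\cite{CS} for the Caffarelli-Silvestre extension, which is justified by H\"older regularity theory, a mollification and a commutator estimate. Our first simplification removes all of these. If $f$ is radial and $v=(-\Delta+t)^{-1}f$, multiplying the ordinary differential equation for $v$ by $v'$ shows that
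$$
\int_0^\infty f(r)\,v'(r)\,\rd r\leq0.
$$
For fixed $f$ this inequality is \emph{linear in the kernel}. It therefore passes to $|x|^{-\lambda}$, which is a positive superposition of resolvent kernels. Theorem~\ref{thm:radial} follows, as we show in Appendix~\ref{app:radial}.

Multiplication by the radial derivative is also what underlies~\cite{CS,FLS}. For the half-Laplacian on the line, Ahrend and Lenzmann~\cite[Lemma~5.3 and App.~B]{AL} have a direct counterpart of the monotonicity formula. The resolvent representation of fractional powers is classical. It was used for virial identities in~\cite{BHL}, and a representation of this kind appears in one dimension, alongside the extension, in~\cite{SZZ}.

The second simplification concerns the passage from the Hessian to~\eqref{eq:main}. Once \emph{both} norms of $\rho$ are fixed, the deficit is given by an exact identity, \eqref{eq:identity} below, and a single weak limit finishes the proof. There are no error terms to estimate, and $p=2$ needs no separate treatment. This step is close in spirit to the use of remainders in H\"older's inequality in~\cite{CFL}, and of weights depending on the perturbation in~\cite{FZ}.

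The other ingredients are standard. Non-radial modes are excluded by the Perron-Frobenius argument for odd functions (compare~\cite{FL} for $d=1$), so spherical harmonics are not needed. The regularity of optimizers and the compactness of optimizing sequences, quoted in~\cite{CLLS} from~\cite{CGHMV} and~\cite{Lions}, are proved below.

Beyond basic real analysis and HLS, we quote only the strict rearrangement inequality~\cite{Lieb}, \cite[Thm.~3.9]{LL}: if $0\leq\rho\in L^{p_c}(\R^d)$ and $\rho^*$ is its radial-decreasing rearrangement, then $D(\rho)\leq D(\rho^*)$, with equality only if $\rho$ is a translate of $\rho^*$.

\section{Proof of the main result}

From now on the parameters are as in Theorem~\ref{thm:main}. We put $s:=(d-\lambda)/2\in(0,1]$ and
$$
\cA:=\Big\{\rho\geq0\ :\ \int\rho=\int\rho^p=1\Big\},\qquad \cM:=\{\ell\in\cA\ :\ D(\ell)=a\}.
$$
We often split the kernel $k(x):=|x|^{-\lambda}$ as
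\begin{equation}\label{eq:split}
k=k_N+j_N,\qquad k_N:=\min(k,N),\qquad j_N:=(k-N)_+.
\end{equation}
The function $k_N$ is bounded and Lipschitz, and $\|j_N\|_1\to0$ as $N\to\infty$. In particular, $k*g$ is bounded and continuous for $g\in L^1\cap L^\infty$. Recall also that the convolution of two radial-decreasing functions is radial-decreasing, since the layer cake formula reduces this to the case of two balls.

\subsection{Euler-Lagrange equation}\label{sec:EL}
Let $\ell\in\cM$. By the strict rearrangement inequality, we may translate $\ell$ so that it is radial-decreasing. Its potential $U:=k*\ell$ is then radial-decreasing too. It tends to zero at infinity, because $U\in L^{2d/\lambda}$ by HLS.

Differentiating~\eqref{eq:LE} at $\ell$ in non-negative directions gives $U\leq\mu+\beta\ell^{p-1}$, where
$$
\beta:=ap\gamma/2>0,\qquad \mu:=a-\beta>0.
$$
Both sides have integral $a$ against $\ell$, so equality holds where $\ell>0$. Thus
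\begin{equation}\label{eq:EL}
\boxed{\beta\,\ell^{p-1}=(U-\mu)_+}
\end{equation}
and $B:=\{\ell>0\}=\{U>\mu\}$ is a centered ball of finite radius.

\begin{lemma}[Regularity]\label{lem:reg}
The function $\ell$ is Lipschitz. Consequently, $\nabla U=k*\nabla\ell$ is bounded and continuous.
\end{lemma}

\begin{proof}
Suppose that $\ell\in L^q$ with $q\geq p$. Young's inequality gives $U\in L^r(B)$ whenever $1/r>1/q-2s/d$, and then $\ell\in L^{(p-1)r}$ by~\eqref{eq:EL}. Since
$$
\frac1q-\frac1{p-1}\Big(\frac1q-\frac{2s}d\Big)\geq\frac2{p-1}\Big(\frac1{p_c}-\frac1p\Big)>0,
$$
we can lower $1/q$ by a fixed amount at each step, until $r=\infty$ is allowed. Hence $\ell$ and $U$ are bounded. As $p\leq2$, equation~\eqref{eq:EL} now makes $\ell$ a Lipschitz function of $U$. By~\eqref{eq:split}, the quantity $\omega(y):=\|\ell(\cdot+y)-\ell\|_\infty$ therefore satisfies
$$
\omega(y)\leq C\|j_N\|_1\,\omega(y)+C_N|y|,
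$$
with $C$ independent of $N$. It remains to take $N$ large.
\end{proof}

Differentiating~\eqref{eq:EL}, we obtain
\begin{equation}\label{eq:W}
\nabla\ell=W\nabla U\quad\text{a.e.},\qquad W:=\frac{\ell^{2-p}}{\beta(p-1)}\,\mathbf 1_B.
\end{equation}
The weight $W$ is bounded and radial-decreasing, again because $p\leq2$.

For a unit vector $e$, let $H:=\{x\cdot e>0\}$ and let $\bar x$ be the reflection of $x$ in $\partial H$. If $g$ is odd under this reflection, then for $x\in H$
$$
k*g(x)=Kg(x):=\int_H\big(k(x-y)-k(x-\bar y)\big)\,g(y)\,\rd y.
$$
The kernel of $K$ is symmetric and strictly positive on $H\times H$. The function $\varphi:=-\partial_e\ell$ is odd, non-negative on $H$ and not identically zero. Hence
\begin{equation}\label{eq:phi}
-\partial_eU=K\varphi>0\qquad\text{and}\qquad\varphi=WK\varphi\qquad\text{on }H.
\end{equation}
In particular, $U$ is strictly decreasing in $|x|$, and $U<\mu$ outside $\overline B$.

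\subsection{Positivity of the Hessian}
Let $\cH:=L^2(B,W^{-1}\rd x)$, whose elements we extend by zero outside $B$. This space embeds continuously in $L^2(B)$, so
$$
Q(f,g):=\int_B\frac{fg}W-D(f,g)=\int_Bg\,Lf,\qquad Lf:=\frac fW-k*f,
$$
is a bounded symmetric form on $\cH$. The functions $\ell$ and $x\cdot\nabla\ell$ are bounded by a multiple of $W$, hence lie in $\cH$. On $B$ they satisfy
\begin{equation}\label{eq:sym}
L\ell=(p-2)U-(p-1)\mu,\qquad L(x\cdot\nabla\ell)=2sU.
\end{equation}
Indeed, $\ell/W=(p-1)(U-\mu)$ by~\eqref{eq:EL}. The second formula follows from~\eqref{eq:W} and from differentiating $k*(\ell(\kappa\,\cdot))=\kappa^{-2s}U(\kappa\,\cdot)$ at $\kappa=1$.

\begin{proposition}[Non-degeneracy]\label{prop:nondeg}
If $f\in\cH$ satisfies $Q(f,f)\leq0$ and
\begin{equation}\label{eq:orth}
\int f=0,\qquad\int fU=0,\qquad\int f\,\nabla U=0,
\end{equation}
then $f=0$.
\end{proposition}

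\begin{proof}
\textbf{Step 1: $Lf=0$.} Let $\cT\subset\cH$ be the subspace defined by the first two conditions in~\eqref{eq:orth}. By~\eqref{eq:EL}, it consists of those $g$ with $\int g=\int\ell^{p-1}g=0$. If $g\in\cT$ and $g/\ell$ is bounded on $B$, we may apply~\eqref{eq:LE} to $\ell+\eps g$ for small $\eps$ and find
\begin{align*}
a+\eps^2D(g)&\leq a\Big(1+\eps^2\,\frac{p(p-1)}2\int_B\ell^{p-2}g^2+O(\eps^3)\Big)^\gamma\\
&=a+\eps^2\int_B\frac{g^2}W+O(\eps^3).
\end{align*}
Thus $Q(g,g)\geq0$. Such $g$ are dense in $\cT$, because the functions with $g/\ell$ bounded form a dense subspace of $\cH$, and $\cT$ is closed and of finite codimension.

So $Q$ is non-negative on $\cT$, and the Cauchy-Schwarz inequality gives $Q(f,g)=0$ for all $g\in\cT$. This means that $Lf=c_1+c_2\ell^{p-1}$ on $B$ for some $c_1,c_2\in\R$. By~\eqref{eq:sym} and~\eqref{eq:orth},
$$
0=Q(f,\ell)=c_1+c_2,\qquad 0=Q(f,x\cdot\nabla\ell)=-d\,(c_1+c_2/p).
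$$
Hence $c_1=c_2=0$, that is, $f=W(k*f)$.

\medskip
\noindent\textbf{Step 2: $f$ is radial.} Fix $e$ as above. The odd function $g(x):=f(x)-f(\bar x)$ solves $g=WKg$ on $H$. Together with~\eqref{eq:phi}, this gives
$$
\int_H\varphi\,|Kg|=\int_H|g|\,K\varphi=\int_H\varphi\,K|g|,
$$
and these integrals are finite. If $g$ took both signs on $H$, we would have $|Kg|<K|g|$ a.e.\ on $H$, which is impossible. So $g$ has one sign on $H$. But
$$
\int_Hg\,\partial_eU=\int_{\R^d}f\,\partial_eU=0
$$
and $\partial_eU<0$ on $H$, whence $g=0$. Since reflections generate the orthogonal group, $f$ is radial.

\medskip
\noindent\textbf{Step 3: $f=0$.} By~\eqref{eq:sym}, the radial function $\zeta:=\ell+\frac{2-p}{2s}\,x\cdot\nabla\ell$ satisfies $L\zeta=\tau$ with $\tau:=-(p-1)\mu\neq0$. Thus $(\zeta,\tau)$ and $(f,0)$ both solve~\eqref{eq:radial}. By Theorem~\ref{thm:radial} the second pair is a multiple of the first, and so $f=0$.
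\end{proof}

\subsection{Stability}
We call a sequence $(f_n)$ \emph{tight} if $\limsup_n\int_{|x|>R}|f_n|\to0$ as $R\to\infty$. The next lemma is standard~\cite{Lions}; Appendix~\ref{app:compact} contains a proof.

\begin{lemma}[Compactness]\label{lem:compact}
\textup{(i)} Let $(f_n)$ and $(g_n)$ be bounded in $L^1\cap L^p$, with $f_n\wto f$ and $g_n\wto g$ weakly in $L^p$. If $(f_n)$ is tight, then $D(f_n,g_n)\to D(f,g)$.

\textup{(ii)} If $\rho_n\in\cA$ and $D(\rho_n)\to a$, then, after translations, a subsequence converges weakly in $L^p$ to an element of $\cM$. In particular, $\cM\neq\emptyset$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\rho\in\cA$ and $\ell\in\cM$, let $E(\rho,\ell):=a-D(\rho,\ell)$. Since $D(\ell)=a$,
\begin{equation}\label{eq:identity}
a-D(\rho)=2E(\rho,\ell)-D(\rho-\ell).
\end{equation}
With $U=k*\ell$ and $V:=(\mu-U)_+$, equation~\eqref{eq:EL} reads $U=\mu+\beta\ell^{p-1}-V$. As $\rho$ and $\ell$ both lie in $\cA$, it follows that
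\begin{align}
E(\rho,\ell)&=\int V\rho+\frac\beta p\int\Big(\rho^p-\ell^p-p\,\ell^{p-1}(\rho-\ell)\Big)\nonumber\\
&\geq\int V\rho+\frac{\beta(p-1)}2\int\frac{(\rho-\ell)^2}{\max(\rho,\ell)^{2-p}}.\label{eq:E}
\end{align}
Here we used Taylor's formula and the fact that the second derivative of $t^p$ is non-increasing. The last integrand is read as $0$ where $\rho=\ell=0$. It is at least $(\rho^{p/2}-\ell^{p/2})^2$, because $1-t\geq1-t^{p/2}\geq0$ on $[0,1]$.

The scaling $\rho\mapsto\kappa^d\rho(\kappa\,\cdot)$ multiplies each term of~\eqref{eq:main} by $\kappa^{d(p-1)}$, so we may assume $\rho\in\cA$. Moreover, $1-t^{1/\gamma}\geq\min(1,1/\gamma)(1-t)$ on $[0,1]$. Both assertions of the theorem thus follow once we show that, for some $c>0$,
\begin{equation}\label{eq:goal}
a-D(\rho)\geq c\inf_{\ell\in\cM}E(\rho,\ell)\qquad\text{for all }\rho\in\cA.
\end{equation}

Suppose that~\eqref{eq:goal} fails. Then there are $\rho_n\in\cA$ with
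\begin{equation}\label{eq:contra}
0\leq a-D(\rho_n)<\frac1n\,\inf_{\ell\in\cM}E(\rho_n,\ell)\leq\frac an.
\end{equation}
By Lemma~\ref{lem:compact}\,(ii), after translating and extracting a subsequence, $\rho_n\wto\ell$ for a radial-decreasing $\ell\in\cM$. Part (i) gives $E(\rho_n,\ell)\to0$. The function $y\mapsto\int U(x-y)\rho_n(x)\,\rd x$ is positive, of class $C^1$, and vanishes at infinity. We translate $\rho_n$ once more, so that this function is maximal at $y=0$. This can only decrease $E(\rho_n,\ell)$, and it gives $\int\rho_n\nabla U=0$. Put
$$
\eps_n:=E(\rho_n,\ell)^{1/2},\qquad f_n:=\frac{\rho_n-\ell}{\eps_n}.
$$
Then $0<\eps_n\to0$, and $D(f_n)\to2$ by~\eqref{eq:identity} and~\eqref{eq:contra}. Since $\int\ell\,\nabla U=0$ by symmetry, we also have
\begin{equation}\label{eq:orthn}
\int f_n=0,\qquad\int f_nU=-\eps_n,\qquad\int f_n\nabla U=0.
\end{equation}

Write $f_n=m_n^{1-p/2}h_n$, where $m_n:=\max(\rho_n,\ell)$ and $h_n:=0$ on $\{m_n=0\}$. Since $V\ell=0$, the bound~\eqref{eq:E} yields
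\begin{equation}\label{eq:bounds}
\beta(p-1)\int h_n^2\leq2,\qquad\int V|f_n|\leq\eps_n.
\end{equation}
By H\"older's inequality, $\|f_n\|_p\leq\|m_n\|_p^{1-p/2}\|h_n\|_2$ is bounded. In particular, $\rho_n$ and $m_n$ converge to $\ell$ in $L^p$. Along a subsequence, $f_n\wto f$ in $L^p$ and $h_n\wto h$ in $L^2$.

The function $V$ is non-decreasing in $|x|$ and positive outside $\overline B$. By~\eqref{eq:bounds}, $f_n$ therefore tends to zero in $L^1$ outside every larger concentric ball. Hence $(f_n)$ is tight and bounded in $L^1$, and $f$ vanishes a.e.\ outside $B$. As $U$ and $\nabla U$ are bounded, we may pass to the limit in~\eqref{eq:orthn}, so $f$ satisfies~\eqref{eq:orth}. Lemma~\ref{lem:compact}\,(i) gives $D(f)=2$.

Finally, $m_n^{1-p/2}\to\ell^{1-p/2}$ in $L^2(B)$, so $f=\ell^{1-p/2}h$ on $B$. By~\eqref{eq:bounds} and weak lower semicontinuity,
$$
\int_B\frac{f^2}W=\beta(p-1)\int_Bh^2\leq2=D(f).
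$$
Thus $f\in\cH$ and $Q(f,f)\leq0$. Proposition~\ref{prop:nondeg} forces $f=0$, which contradicts $D(f)=2$.
\end{proof}

\appendix

\section{Proof of Theorem~\ref{thm:radial}}\label{app:radial}

We regard radial functions as functions of $r=|x|$, and a prime denotes $\rd/\rd r$.

\subsection{Regularity}
Fix $N$ in~\eqref{eq:split} so that $\|W\|_\infty\|j_N\|_1<1$. The operator $Sg:=W(j_N*g)$ is a strict contraction on $L^1$ and on $L^\infty$, and it preserves the class of radial-decreasing functions. Equation~\eqref{eq:radial} says that
$$
f=Sf+W\psi,\qquad\psi:=k_N*f+\tau.
$$
The function $\psi$ is radial and Lipschitz. On the support of $W$ it is therefore a difference $\psi_1-\psi_2$ of two bounded radial-decreasing functions. Summing the Neumann series, we get
\begin{equation}\label{eq:BV}
f=f_1-f_2,\qquad f_i:=\sum_{n\geq0}S^n(W\psi_i),
\end{equation}
where $f_1$ and $f_2$ are bounded, radial-decreasing and compactly supported. In particular, $u$ is continuous.

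\subsection{A single resolvent}
Let
$$
Y_t(x):=\int_0^\infty(4\pi\sigma)^{-d/2}\,e^{-t\sigma-|x|^2/(4\sigma)}\,\rd\sigma
$$
be the kernel of $(-\Delta+t)^{-1}$, where $t>0$, or $t=0$ and $d\geq3$. It is radial-decreasing, and both $Y_t$ and $\nabla Y_t$ are locally integrable and vanish at infinity. Hence $v_t:=Y_t*f$ is a radial $C^1$ function, $v_t'(0)=0$, and $v_t,v_t'\to0$ at infinity. On $(0,\infty)$ it solves
$$
v_t''+\frac{d-1}r\,v_t'-t\,v_t=-f,
$$
so $v_t'$ is locally Lipschitz there. Multiplying by $v_t'$ and integrating, we find
\begin{equation}\label{eq:ODE}
-\int_0^\infty f\,v_t'\,\rd r=\frac t2\,v_t(0)^2+(d-1)\int_0^\infty\frac{v_t'(r)^2}r\,\rd r=:I(t)\geq0.
\end{equation}

\subsection{Superposition}
There is a positive measure $\nu$ on $[0,\infty)$ such that
\begin{equation}\label{eq:super}
|x|^{-\lambda}=\int Y_t(x)\,\rd\nu(t).
\end{equation}
If $s=1$, then $d\geq3$ and $\nu$ is a multiple of $\delta_0$. If $s<1$, then $\nu$ is a multiple of $t^{-s}\rd t$, as one sees from $\int_0^\infty t^{-s}e^{-t\sigma}\rd t=\Gamma(1-s)\sigma^{s-1}$ and a rescaling of $\sigma$. This is the only place where $\lambda\geq d-2$ is needed.

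The functions $Y_t*f_1$ and $Y_t*f_2$ are radial-decreasing and of class $C^1$. Thus~\eqref{eq:BV} and~\eqref{eq:super} give
$$
\int\!\!\int_0^\infty|v_t'(r)|\,\rd r\,\rd\nu(t)\leq\big(k*(f_1+f_2)\big)(0)<\infty.
$$
By Fubini's theorem, $u=\tau+\int v_t\,\rd\nu(t)$ is absolutely continuous on $[0,\infty)$, and we may integrate~\eqref{eq:ODE} against $\nu$. Let $r_z$ be the radius of the ball $\{W>z\}$. Using $f=Wu$ and the layer cake formula for $W$, we arrive at
\begin{equation}\label{eq:key}
\int I(t)\,\rd\nu(t)=-\int_0^\infty Wuu'\,\rd r=\frac12\int_0^{\|W\|_\infty}\big(u(0)^2-u(r_z)^2\big)\,\rd z.
\end{equation}

If $u(0)=0$, the right side is non-positive, so $I(t)=0$ for $\nu$-almost every $t$. For $d\geq2$, any such $t$ gives $v_t'=0$, hence $v_t=0$ and $f=0$. For $d=1$ we have $s<1/2$, and we obtain
$$
0=v_t(0)=\frac1{\sqrt t}\int_0^\infty e^{-\sqrt t\,r}f(r)\,\rd r
$$
for almost every $t>0$. Then $f=0$ by the injectivity of the Laplace transform. In both cases $\tau=u(0)=0$. The linear map $(f,\tau)\mapsto u(0)$ is thus injective on the space of solutions, which proves the last assertion. \qed

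\section{Proof of Lemma~\ref{lem:compact}}\label{app:compact}

Let $p'=p/(p-1)$. Then $p'/2\geq1$, and $p\gamma<2$ means that $\lambda p'/2<d$. Hence $\|j_N\|_{p'/2}\to0$ as $N\to\infty$. For $N>1$, the kernel $w_N:=k_N-k_{1/N}$ is non-negative, continuous and compactly supported. By Young's inequality,
\begin{equation}\label{eq:approx}
\Big|D(f,g)-\int f\,(w_N*g)\Big|\leq\|j_N\|_{p'/2}\|f\|_p\|g\|_p+N^{-1}\|f\|_1\|g\|_1.
\end{equation}

(i) By~\eqref{eq:approx} we may replace $k$ by $w_N$. The functions $w_N*g_n$ are uniformly bounded and equicontinuous. They converge pointwise, hence locally uniformly, to $w_N*g\in L^{p'}$. The claim now follows from the tightness and the weak convergence of $(f_n)$.

(ii) By~\eqref{eq:approx}, there is an $N$ such that $\int\rho_n(w_N*\rho_n)>a/2$ for large $n$. Translate $\rho_n$ so that $(w_N*\rho_n)(0)\geq a/2$. A subsequence then has a weak limit $\ell\neq0$ in $L^p$, and the numbers $m:=\int\ell$ and $q:=\int\ell^p$ lie in $(0,1]$.

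Choose $R_n\to\infty$ so slowly that $f_n:=\rho_n\mathbf 1_{\{|x|<R_n\}}$ satisfies $\int f_n\to m$. Then $(f_n)$ is tight and $f_n\wto\ell$. The remainder $g_n:=\rho_n-f_n$ satisfies $g_n\wto0$, $\int g_n\to1-m$ and $\limsup_n\int g_n^p\leq1-q$. Part (i) and~\eqref{eq:LE} give
$$
1=\frac{D(\ell)+\lim_nD(g_n)}a\leq m^{2-p\gamma}q^\gamma+(1-m)^{2-p\gamma}(1-q)^\gamma\leq t^\theta+(1-t)^\theta.
$$
The last step is the weighted arithmetic-geometric mean inequality, with
$$
\theta:=2-p\gamma+\gamma=2-\frac\lambda d>1,\qquad t:=\frac{(2-p\gamma)m+\gamma q}\theta\in(0,1].
$$
Since $\theta>1$, we must have $t=1$, that is, $m=q=1$. Then $D(g_n)\to0$ and $D(\ell)=a$, so $\ell\in\cM$. \qed

\begin{thebibliography}{99}

\bibitem{AL} M.~Ahrend and E.~Lenzmann, \emph{Uniqueness for the nonlocal Liouville equation in $\R$}, arXiv:2203.15843 (2022).

\bibitem{BE} G.~Bianchi and H.~Egnell, \emph{A note on the Sobolev inequality}, J. Funct. Anal. \textbf{100} (1991), 18--24.

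\bibitem{BHL} T.~Boulenger, D.~Himmelsbach and E.~Lenzmann, \emph{Blowup for fractional NLS}, J. Funct. Anal. \textbf{271} (2016), 2569--2603.

\bibitem{CS} X.~Cabr\'e and Y.~Sire, \emph{Nonlinear equations for fractional Laplacians, I: Regularity, maximum principles, and Hamiltonian estimates}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{31} (2014), 23--53.

\bibitem{CCH} V.~Calvez, J.~A. Carrillo and F.~Hoffmann, \emph{Uniqueness of stationary states for singular Keller-Segel type models}, Nonlinear Anal. \textbf{205} (2021), 112222.

\bibitem{CFL} E.~A. Carlen, R.~L. Frank and E.~H. Lieb, \emph{Stability estimates for the lowest eigenvalue of a Schr\"odinger operator}, Geom. Funct. Anal. \textbf{24} (2014), 63--84.

\bibitem{CLLS} E.~Carlen, M.~Lewin, E.~H. Lieb and R.~Seiringer, \emph{Stability estimate for the Lane-Emden inequality}, Calc. Var. Partial Differential Equations \textbf{64} (2025), Paper No.~226; arXiv:2410.20113.

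\bibitem{CGHMV} H.~Chan, M.~d.~M. Gonz\'alez, Y.~Huang, E.~Mainini and B.~Volzone, \emph{Uniqueness of entire ground states for the fractional plasma problem}, Calc. Var. Partial Differential Equations \textbf{59} (2020), Paper No.~195.

\bibitem{Deng} Y.~Deng, \emph{Quantitative stability of aggregation-diffusion under local attraction}, arXiv:2610.07264 (2026).

\bibitem{FZ} A.~Figalli and Y.~R.-Y. Zhang, \emph{Sharp gradient stability for the Sobolev inequality}, Duke Math. J. \textbf{171} (2022), 2407--2459.

\bibitem{FL} R.~L. Frank and E.~Lenzmann, \emph{Uniqueness of non-linear ground states for fractional Laplacians in $\R$}, Acta Math. \textbf{210} (2013), 261--318.

\bibitem{FLS} R.~L. Frank, E.~Lenzmann and L.~Silvestre, \emph{Uniqueness of radial solutions for the fractional Laplacian}, Comm. Pure Appl. Math. \textbf{69} (2016), 1671--1726.

\bibitem{Lieb} E.~H. Lieb, \emph{Existence and uniqueness of the minimizing solution of Choquard's nonlinear equation}, Stud. Appl. Math. \textbf{57} (1977), 93--105.

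\bibitem{LL} E.~H. Lieb and M.~Loss, \emph{Analysis}, 2nd ed., Graduate Studies in Mathematics, vol.~14, American Mathematical Society, 2001.

\bibitem{LO} E.~H. Lieb and S.~Oxford, \emph{Improved lower bound on the indirect Coulomb energy}, Int. J. Quantum Chem. \textbf{19} (1981), 427--439.

\bibitem{Lions} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The locally compact case, part 1}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{1} (1984), 109--145.

\bibitem{SZZ} X.~Su, C.~Zhang and J.~Zhang, \emph{Uniqueness of positive solutions of mixed Laplacian and fractional Laplacian in $\R$}, arXiv:2611.12035 (2026).

\end{thebibliography}

\end{document}
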